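\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\1}{{\bf 1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\DeclareMathOperator*{\CT}{CT}
\DeclareMathOperator{\Av}{Av}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\begin{center}
{\Large\bf Deformations of two-dimensional conformal field theories are generated by marginal fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider first-order deformations of a two-dimensional conformal field theory, in the sense of Segal, with discrete spectrum and a unique vacuum. We prove that every such deformation is generated by a field of weight $(1,1)$: up to a change of basis, the variation of each correlation function on the plane is the regularized integral of that field. The theory need not be rational, and we assume neither a conformal interface nor a growth condition. It follows that the tangent space to the moduli space of conformal field theories is finite-dimensional, and that a theory without fields of weight $(1,1)$ is infinitesimally rigid.

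2020MSC: 81T40, 17B69
\end{abstract}

\section{Introduction}

Coset constructions \cite{GKO} supply many of the known rational conformal field theories. A typical example is the commutant $M^{(n)}$ of $L_{\widehat{\mathfrak{sl}}_2}(n+1,0)$ in $L_{\widehat{\mathfrak{sl}}_2}(1,0)^{\otimes(n+1)}$. Jiang and Lin \cite{JL} determined its irreducible modules and proved that it is rational by showing that all extensions between them split. So the modules of $M^{(n)}$ cannot be deformed. The classification of conformal field theories raises the same question one level higher. One wants to know in how many ways the theory itself can be deformed, when the deformation is free to destroy the chiral algebra. The study of this moduli space is among the open problems posed by Huang \cite{H}, and it is the subject of conjectures of Kontsevich and Soibelman \cite{KS}.

There is a long-standing expected answer. A field $\Phi$ of weight $(1,1)$, called a marginal field, can be integrated over a surface, and this changes the correlation functions to first order (see for example \cite{C}, \cite{S}, \cite{RSZ}). It is expected that every deformation arises in this way. The difficulty is that a family of theories is given by its amplitudes, and nothing in the definition says that their derivative is a sum of local contributions. Moriwaki \cite{M} constructed the deformations attached to products of currents. Triviality of the graded deformations of a chiral algebra was proved for affine vertex operator algebras of positive integral level by Linshaw and Qi \cite{LQ}, and for the Virasoro minimal models in \cite{PR}. The closest general result known to us is due to Komatsu, Kusuki, Meineri and Ooguri \cite{KKMO}. They recover a marginal field from a family of theories, by physical arguments, under the assumption that nearby theories are joined by conformal interfaces with suitable properties.

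In this paper we prove the expected statement from Segal's axioms alone. Let $G$ denote the correlation functions on the plane and $\dot G$ their variation under an arbitrary first-order deformation. We show (Theorem \ref{main}) that there is a marginal field $\Phi$ such that
$$
\dot G(a_1,x_1;\dots;a_k,x_k)=\int^{\rm reg}G(\Phi,y;a_1,x_1;\dots;a_k,x_k)\,d^2y
$$
for all fields $a_1,\dots,a_k$, up to a change of basis in the space of fields. Hence the number of independent deformations is at most the number of marginal fields (Corollary \ref{dim}), and the spectrum is locally constant in any family through a theory without marginal fields (Corollary \ref{family}). For a rational theory, a classification of irreducible modules such as that of \cite{JL} thus bounds the dimension of every family through it (Corollary \ref{rational}).

The proof uses surfaces of large genus. We take a torus and its mirror image and join them by a lattice of necks. The resulting surface can be cut through the necks into small cells, so by the Leibniz rule the derivative of its amplitude is a sum of local terms. We then have to remove the necks. Making them infinitely long does not work, since the derivative is not controlled on degenerating surfaces. The main step is an exact identity (Theorem \ref{resolution}) which writes two disconnected discs as an absolutely convergent combination of discs joined by a neck, with fields inserted and with all geometries in a compact family. It is obtained by an iteration in which accuracy grows faster than cost. This gives a lattice formula for the deformation (Theorem \ref{locality}), and the marginal field is the part of the lattice term that is independent of the mesh.

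Two of the ideas have antecedents. Sheets joined by a lattice of necks are used for topological phases in \cite{GT}, and Brehm and Runkel \cite{BR} turn rational theories into lattice models by cutting a lattice of holes. The way we move insertions is modelled on the pushing of poles in Runge's theorem.

Our results concern first order. We do not claim that $\Phi$ is unique, that every marginal field integrates to a family, or that a rigid theory is isolated in some topology on the set of all theories. The deformations considered are defined in all genera, so they are different from the formal deformations of vertex algebras in \cite{LQ}.

Section 2 contains the axioms and the definition of the correlation functions. The resolution of the vacuum is constructed in Section 3, and locality is deduced from it in Section 4. In Section 5 we extract the marginal field and give the applications.

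\section{Preliminaries}

We recall Segal's definition \cite{S}, using metrics to account for the anomaly as in \cite{G}.

A \emph{surface} is a compact Riemann surface, possibly disconnected, with a smooth conformal metric and a positively oriented real analytic parametrization of each boundary circle by $|\zeta|=1$. If a surface is cut along an analytically parametrized simple closed curve $\varphi$, the two new boundary circles are parametrized by $\varphi(\zeta)$ and $\varphi(\zeta^{-1})$. A \emph{smooth family} of surfaces depends smoothly on finitely many real parameters.

Let $H$ be a Hilbert space with an antiunitary involution $\theta$, and put $(u,v)=\langle\theta u,v\rangle$. Tensor products are completed. Contracting two tensors along some of their factors by $(\,,)$ is a bounded operation, which we denote by a dot.

\begin{defn}\label{cft}
A \emph{compact conformal field theory} of central charge $c$ assigns a vector $Z(\Sigma)\in H^{\otimes\pi_0(\partial\Sigma)}$ to each surface $\Sigma$, subject to the following conditions.

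(1) $Z$ is invariant under isomorphisms and takes disjoint unions to tensor products.

(2) If $\Sigma$ is cut along disjoint curves into $\Sigma_1$ and $\Sigma_2$, each curve bounding both, then $Z(\Sigma)=Z(\Sigma_1)\cdot Z(\Sigma_2)$.

(3) Replacing the metric $g$ by $e^{2\sigma}g$ multiplies $Z(\Sigma)$ by $e^{c\mathcal L(\sigma,g)}$, where $\mathcal L$ is the Liouville action, including its boundary term.

(4) $Z$ is smooth on smooth families.

(5) There are commuting self-adjoint operators $D\geq0$ and $S$, with $\ker D=\C\Omega$ and $(\Omega,\Omega)=1$, having the following two properties. The amplitude of the unit disc is a nonzero multiple of $\Omega$. For $0<|q|<1$, the amplitude of the annulus $|q|\le|z|\le1$, with boundary parametrized by $\zeta$ and $q/\zeta$, is a nonzero multiple of the operator $E(q)=|q|^De^{iS\arg q}$.
\end{defn}

In the usual notation $D=L_0+\bar L_0$ and $S=L_0-\bar L_0$. Since $E(q)$ is Hilbert--Schmidt, $D$ has discrete spectrum and finite-dimensional eigenspaces $H_\Delta$. We put $H_{\rm fin}=\bigoplus_\Delta H_\Delta$. A \emph{marginal field} is an element of
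$$
H_{1,1}=\{\Phi\in H_2\mid S\Phi=0\}.
$$
Unitary theories with discrete spectrum, a unique vacuum and equal left and right central charges are the intended examples. We shall not use reflection positivity.

\begin{defn}
A \emph{first-order deformation} of $Z$ is an assignment $\tilde Z=Z+\ep\dot Z$ that satisfies (1)--(3) over $\C[\ep]/(\ep^2)$ with a central charge $c+\ep\dot c$, and such that $\dot Z$ is continuous on smooth families.
\end{defn}

Call a family of theories $Z_\lambda$ on $H$ \emph{differentiable} if its central charge and its amplitudes are $C^1$, jointly in $\lambda$ and in the parameters of any smooth family of surfaces. Its derivative at any point is a first-order deformation.

A \emph{disc} in the plane or in a flat torus is an injective holomorphic map $f$ defined near $|\zeta|\le1$. We identify it with the image of $|\zeta|\leq1$, and write $B(x,r)$ for $f(\zeta)=x+r\zeta$. By (3) and (5), the amplitude of every disc is a nonzero multiple of $\Omega$. Let $f_1,\dots,f_k$ be disjoint discs in the interior of a disc $f_0$. The amplitude of their complement is a bounded multilinear map $H^k\to H$. We normalize it to send $(\Omega,\dots,\Omega)$ to $\Omega$, and write its value on $(v_1,\dots,v_k)$ as
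$$
[v_1]_{f_1}\cdots[v_k]_{f_k}.
$$
We call this a vector \emph{in} $f_0$. For discs in the torus $T_L=\C/L\Z[i]$ we obtain in the same way a number $\langle[v_1]_{f_1}\cdots[v_k]_{f_k}\rangle_L$, normalized by $\langle1\rangle_L=1$. This is possible because $Z(T_L)$ is a nonzero multiple of ${\rm Tr}\,e^{-2\pi D}$. The next lemma restates the axioms.

\begin{lem}\label{products}
These products are conformally invariant and compatible with composition, and a factor $[\Omega]_f$ may be deleted. They depend smoothly on the discs, so their norms are bounded on compact families of configurations. If $f_q(\zeta)=f(q\zeta)$, then $[v]_{f_q}=[E(q)v]_f$.
\end{lem}

For $a\in H_{\rm fin}$, the \emph{field} $a(x)=[r^{-D}a]_{B(x,r)}$ does not depend on $r$.

We also use two sheets. Put $\A=H\otimes H$ and $\1=\Omega\otimes\Omega$. We write $D$ also for $D\otimes1+1\otimes D$, and $\A_\Delta$ for its eigenspaces. The disjoint union of a domain and its mirror image under complex conjugation defines products of vectors in $\A$. We use the same notation for them, with double brackets $\lla\ \rra_L$ on the torus, and Lemma \ref{products} still holds. We embed $H$ in $\A$ by $v\mapsto v\otimes\Omega$.

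Now fix a first-order deformation. The one-sheeted constructions above apply to $\tilde Z$, with $\Omega$ replaced by the complex multiple $\tilde\Omega=\Omega+\ep\Omega'$ of the amplitude of the unit disc. We obtain a commutative semigroup of compact operators $\tilde E(q)$ on $H[\ep]$ which fix $\tilde\Omega$. The generalized eigenspace of $\tilde E(1/2)$ for $2^{-\Delta}$ is a free $\C[\ep]$-module which reduces to $H_\Delta$. On it we have $\tilde E(q)=|q|^{\tilde D}e^{i\tilde S\arg q}$, and this formula makes sense for all $q\in\C^\times$. Choose linear lifts $a\mapsto\tilde a$ from $H_\Delta$ to these modules which commute with rotations and send $\Omega$ to $\tilde\Omega$. Then
$$
\tilde D\tilde a=\Delta\tilde a+\ep\gamma a,\qquad a\in H_\Delta,
$$
where $\gamma$ preserves each $H_\Delta$ and commutes with $S$.

For distinct points $x_1,\dots,x_k$, put $\tilde a_i(x_i)=[r^{-\tilde D}\tilde a_i]_{B(x_i,r)}$, and write the deformed expectation of $\prod\tilde a_i(x_i)$ on $T_L$ as
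$$
G_L(a_1,x_1;\dots;a_k,x_k)+\ep\dot G_L(a_1,x_1;\dots;a_k,x_k).
$$
We abbreviate the arguments to $(a,x)$. The powers of $\tilde E(1/2)$ converge to a projection $v\mapsto\tilde\omega(v)\tilde\Omega$, where $\tilde\omega$ reduces to $\omega=(\Omega,\,\cdot\,)$. By scaling, the deformed expectation of $[v]_{B(x,r)}$ on $T_L$ therefore tends to $\tilde\omega(v)$ as $L\to\infty$ through powers of $2$. The limits
$$
G=\lim G_L,\qquad \dot G=\lim\dot G_L
$$
are the \emph{correlation functions on the plane} and their \emph{variation}. They are continuous in the points and covariant under rotations.

Let $X$ be a linear map that preserves each $H_\Delta$. We put
$$
(XG)(a,x)=\sum_{i=1}^kG(a_1,x_1;\dots;Xa_i,x_i;\dots;a_k,x_k),
$$
and similarly for $G_L$. For $a_i\in H_{\Delta_i}$ and $h>0$, scale invariance gives
\begin{equation}\label{scaling}
(G_{L/h}+\ep\dot G_{L/h})(a,x/h)=h^{\sum\Delta_i}\big(G_L+\ep\dot G_L+\ep\log h\;\gamma G_L\big)(a,x).
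\end{equation}
Changing the lifts adds a term $XG$ to $\dot G$, which explains the following definition.

\begin{defn}
A first-order deformation is \emph{trivial} if $\dot G=XG$ for some $X$ preserving each $H_\Delta$. The quotient of the vector space of first-order deformations by the trivial ones is the \emph{tangent space} $\mathcal T(Z)$.
\end{defn}

Finally we specify the regularization. Suppose that a sequence $y_l$ in a Banach space is a finite sum of terms $\mu^ll^jv_{\mu,j}$, with $\mu\geq1$ and $j\in\Z_{\geq0}$, plus a sequence tending to zero. The coefficients are then unique, and we call $\CT_ly_l=v_{1,0}$ the \emph{constant term}. We put
$$
\int^{\rm reg}=\CT_l\int_{|y-x_i|>2^{-l}\text{ for all }i}.
$$
Thus small discs around the $x_i$ are removed, and the power and logarithmic divergences are dropped. Lemma \ref{near} shows that this makes sense for our integrands.

\section{A resolution of the vacuum by necks}

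This section concerns only the undeformed theory.

Remove $B(p,re^{-t/2})$ from $B(p,r)$, do the same on the mirror sheet, and glue each point of the new boundary circle to its mirror image. We say that the sheets are joined by a \emph{neck} at $p$. The result is an annulus, and by (5) its amplitude is a nonzero multiple of
$$
N(t)=\sum_\Delta e^{-t\Delta}N_\Delta\in\A .
$$
Here $N_\Delta\in H_\Delta\otimes H_\Delta$ is the inverse of the bilinear form on $H_\Delta$. The $N_\Delta$ are mutually orthogonal and $N_0=\1$. For $r<R$ we have
\begin{equation}\label{neckscale}
[N(t)]_{B(p,r)}=[N(t+2\log(R/r))]_{B(p,R)}.
\end{equation}

We fix the constants
$$
m=10^7,\qquad s=\frac1{100m},\qquad\tau=4\log\frac1s,\qquad b=1200\sqrt m .
$$
What matters is that $b<m-1$. The letter $C$ denotes constants which depend only on the theory.

\begin{defn}
For $x\in[-1,1]$, $t\in[4\tau,5\tau]$ and $w\in\A$, let $F(x,t,w)$ be the vector
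$$
[N(t)]_{B(x,1/100)}\,[w]_{B(x+1,1/10)}
$$
in $B(0,6)$. A vector $v\in\A$ has \emph{cost at most} $K$ if it is a finite sum $\sum F(x_i,t_i,w_i)$ with $\sum\|w_i\|\le K$.
\end{defn}

\begin{lem}\label{dense}
The vector $\1$ is a limit of vectors of finite cost.
\end{lem}

\begin{proof}
Let $\phi$ be a bounded functional which kills $N(t)$ for $t\in[4\tau,5\tau]$. The function $\phi(N(t))$ is holomorphic for ${\rm Re}\,t>0$, so it vanishes identically. Letting $t\to\infty$ gives $\phi(\1)=0$. Thus $\1$ lies in the closed span of these $N(t)$. Now apply the bounded map $v\mapsto[v]_{B(0,1/100)}$, which sends $N(t)$ to $F(0,t,\1)$ and $\1$ to $\1$.
\end{proof}

We need a version of this in which the cost is bounded by a power of the inverse error. The next two lemmas shorten a neck and move an insertion.

\begin{lem}\label{shorten}
Let $t\in[4\tau,5\tau]$ and $n\geq1$. There are $t_0,\dots,t_{n-1}\in[4\tau,\frac92\tau]$ and real numbers $c_j$ such that
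$$
\sum|c_j|\le9^n,\qquad\Big\|N(t)-\sum c_jN(t_j)\Big\|\le2^{-n}\|N(2\tau)\|.
$$
\end{lem}

\begin{proof}
Let $P(y)=\sum_{j<n}\binom{2n}j(y-1)^j=\sum_{j<n} c_jy^j$ be the Taylor polynomial of $y^{2n}$ at $1$. Then $\sum|c_j|\le3^{2n}$. Put $t_j=4\tau+j(t-4\tau)/2n$. For $\Delta\ge0$ and $y=e^{-(t-4\tau)\Delta/2n}$, Taylor's theorem gives
$$
|y^{2n}-P(y)|\le\binom{2n}n(1-y)^n\le\frac{(\tau\Delta)^n}{n!}\le2^{-n}e^{2\tau\Delta}.
$$
Multiplying by $e^{-4\tau\Delta}$ we get $|e^{-t\Delta}-\sum c_je^{-t_j\Delta}|\le2^{-n}e^{-2\tau\Delta}$. The lemma follows because the $N_\Delta$ are orthogonal.
\end{proof}

For $x\in[-1,1]$ and $0<\rho<1$, consider the disc
$$
f^x_\rho(\zeta)=x+(1+\rho\zeta)^2 .
$$
Put $\rho_1=1-\sqrt s/3$ and $\rho_2=1-\sqrt s/6$. The disc $f^x_{\rho_2}$ lies in $B(0,5)$ and contains $B(x+1,1/10)$. Its distance from $x$ is at least $s/36$, so it does not meet $B(x,s/100)$.

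\begin{lem}\label{move}
(1) The interior of $f^x_{\rho_1}$ contains the sector
$$
\Gamma_x=\{x+z\mid 0.9s\le|z|\le1,\ |\arg z|\le\pi/4\}.
$$

(2) For $w\in\A$ and $\Lambda\geq0$ there are $w',w''\in\A$ such that, in $f^x_{\rho_2}$,
$$
[w]_{f^x_{\rho_1}}=[w']_{B(x+1,1/10)}+w'',\qquad\|w'\|\le C\,30^\Lambda\|w\|,\qquad\|w''\|\le e^{-\Lambda\sqrt s/6}\|w\|.
$$
\end{lem}

\begin{proof}
(1) For $\xi=\sqrt z$ we have $|\arg\xi|\le\pi/8$ and $\sqrt{0.9s}\le|\xi|\le1$. Hence
$$
|\xi-1|^2\le1-|\xi|\big(2\cos(\pi/8)-1\big)\le1-0.8\sqrt s<\rho_1^2 .
$$

(2) Let $\Pi$ be the spectral projection of $D$ on $[0,\Lambda]$, and put $w''=(\rho_1/\rho_2)^D(1-\Pi)w$. Its bound follows from $\rho_1/\rho_2\le1-\sqrt s/6$. By Lemma \ref{products},
$$
[\Pi w]_{f^x_{\rho_1}}=[(30\rho_1)^D\Pi w]_{f^x_{1/30}}.
$$
The disc $f^x_{1/30}$ lies in the interior of $B(x+1,1/10)$, and we let $w'$ be the right side regarded as a vector in that disc.
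\end{proof}

The next lemma raises the error to the power $m$ but the cost only to a power of order $\sqrt m$. The square root comes from the shape of the disc in Lemma \ref{move}.

\begin{lem}\label{improve}
There is a constant $C_0$ with the following property. Suppose that $v$ has cost at most $K$, where $K\geq1$, and that $\|v-\1\|\le\delta$, where $0<\delta\le1$. Then there is a vector $v'$ of cost at most $C_0(K\delta^{-m})^b$ such that $\|v'-\1\|\le C_0\delta^m$.
\end{lem}

\begin{proof}
The discs $B_j=B(-j/2m,6s)$, $1\le j\le m$, are disjoint. In $B(0,6)$ put
\begin{equation}\label{chain}
v_1=\1-\prod_{j=1}^m[\1-v]_{B_j}=\sum_{j=1}^m[v]_{B_j}\prod_{i<j}[\1-v]_{B_i}.
\end{equation}
The first expression shows that $\|v_1-\1\|\le C\delta^m$.

In the second expression, expand $v$ according to its cost. A term $F(x_0,t,w)$ placed in $B_j$ becomes
$$
[N(t)]_{B(x,s/100)}[w]_{B(x+s,s/10)},\qquad x=-j/2m+sx_0\in[-1,1].
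$$
The disc $B(x+s,s/10)$ lies in $\Gamma_x$. So do the $B_i$ with $i<j$, because their centres are to the right of $x$ at distances between $49s$ and $\frac12+s$. By Lemma \ref{move}(1), the vectors in these discs combine to one vector in $f^x_{\rho_1}$. Hence $v_1$ is a finite sum
$$
v_1=\sum_i[N(t_i)]_{B(x_i,s/100)}[w_i]_{f^{x_i}_{\rho_1}},\qquad t_i\in[4\tau,5\tau],\quad\sum\|w_i\|\le CK.
$$

Put $Q=K\delta^{-m}$. Choose $n\geq1$ with $Q\le2^n\le2Q$, so that $9^n\le16Q^4$. Replace each $N(t_i)$ by its approximation from Lemma \ref{shorten}. This changes $v_1$ by at most $CK2^{-n}\le C\delta^m$.

Next apply Lemma \ref{move}(2) to each $w_i$ with $\Lambda=30s^{-1/2}\log Q$, and discard the vectors $w_i''$. This changes the sum by at most $CK9^nQ^{-5}\le C\delta^m$. Call the result $v'$.

By \eqref{neckscale}, $v'$ is a sum of terms $F(x,t+\tau/2,w)$ with $t\in[4\tau,\frac92\tau]$. Its cost is therefore at most
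$$
CK9^n30^\Lambda\le CQ^{5+300\sqrt m\log30}\le CQ^b.\qedhere
$$
\end{proof}

\begin{prop}\label{holder}
There are $\delta_0\in(0,\frac12]$, $A>0$ and vectors $v_k$, $k\geq0$, with the following property. If $\delta_k=\delta_0^{(m-1)^k}$, then $\|v_k-\1\|\le\delta_k$ and $v_k$ has cost at most $\delta_k^{-A}$.
\end{prop}

\begin{proof}
Take $\delta_0=\min(1/2,1/C_0)$ and choose $v_0$ by Lemma \ref{dense}. Since $b<m-1$, we can take $A$ so large that $v_0$ has cost at most $\delta_0^{-A}$ and
$$
1+b(A+m)\le A(m-1).
$$
Given $v_k$, Lemma \ref{improve} produces $v_{k+1}$ with error at most $C_0\delta_k^m\le\delta_{k+1}$ and cost at most $\delta_k^{-1-b(A+m)}\le\delta_{k+1}^{-A}$.
\end{proof}

We now pass from approximations to an identity. Fix an integer $M\geq A(m-1)+2$, put $\nu=1/(100M)$, and consider the disjoint discs
$$
U_j=B(j/2M,6\nu),\qquad1\le j\le M,
$$
in the unit disc. Let
$$
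\K=\{1,\dots,M\}\times[-1,1]\times[4\tau,5\tau].
$$
For $u=(j,x,t)\in\K$ put $p_u=j/2M+\nu x$, and define a surface $R_u$ as follows. Start from the union $R_\emptyset$ of the Euclidean unit disc and its mirror image. Remove from both sheets the discs $U_i$, $i\neq j$, and the disc $B(p_u+\nu,\nu/10)$. We call these the \emph{holes}. Then join the sheets by a neck of radius $\nu e^{-t/2}/100$ at $p_u$. Give $R_u$ a conformal metric which depends smoothly on $u$ and is Euclidean near the two outer circles.

Seen from $p_u$, every hole lies within an angle $\pi/12$ of the positive or negative real direction. We regard $Z(R_u)$ as a map $\A^{\otimes M}\to\A$.

\begin{theorem}\label{resolution}
There are $u_i\in\K$ and $w_i\in\A^{\otimes M}$, $i=1,2,\dots$, such that
$$
\sum_i\|w_i\|<\infty,\qquad Z(R_\emptyset)=\sum_iZ(R_{u_i})\,w_i .
$$
\end{theorem}

\begin{proof}
Put $e_k=\1-v_k$, with $v_{-1}=0$, and let $P_k=\prod_j[e_k]_{U_j}$. Then $P_{-1}=\1$ and $P_k\to0$. Hence
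$$
\1=\sum_{k\geq-1}(P_k-P_{k+1})=\sum_{k\geq-1}\sum_{j=1}^M[v_{k+1}-v_k]_{U_j}\prod_{i<j}[e_{k+1}]_{U_i}\prod_{i>j}[e_k]_{U_i}.
$$
Expand $v_{k+1}-v_k$ according to its cost. Each resulting term is the product of a neck vector at some $p_u$ with vectors in the holes of $R_u$. For given $k\geq0$ and $j$, the norms of the tensors in the holes add up to at most
$$
2\delta_{k+1}^{-A}\delta_k^{M-1}\le2\delta_k ,
$$
which is summable in $k$. The terms with $k=-1$ are finite in number.

By (2)--(4) of Definition \ref{cft}, $Z(R_u)$ is the corresponding normalized product multiplied by a continuous nowhere vanishing function of $u$. Also $Z(R_\emptyset)$ is a multiple of $\1$. Since $\K$ is compact, these scalars can be absorbed in the $w_i$.
\end{proof}

\section{Locality of first-order deformations}

Let $\tilde Z$ be a first-order deformation and let $n\geq3$. We call the points of $\Z[i]$ in $T_n$ \emph{lattice points}, and the points of $\Z[i]+\frac{1+i}2$ \emph{sites}. Let $W$ be the disjoint union of two surfaces. The first is $T_n$ with the discs $B(y,1/10)$ removed at all lattice points $y$. The second is the mirror image of $T_n$, with nothing removed.

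Identify $R_\emptyset$ with the disc of radius $1/100$ around a site $\xi$, on both sheets, by the map $\zeta\mapsto\xi+e^{i\pi/4}\zeta/100$. Rescaling the metrics of $R_\emptyset$ and $R_u$ accordingly only multiplies their amplitudes by scalars, which we absorb in the $w_i$. For a family $\mathbf u=(u_\xi)$ of elements of $\K$, let $\Sigma_{\mathbf u}$ be obtained from $W$ by replacing $R_\emptyset$ with $R_{u_\xi}$ at each site. The \emph{patch} at a lattice point $y$ is the part of $W$, or of $\Sigma_{\mathbf u}$, that lies over $B(y,4/5)$. It contains the discs at the four nearest sites and meets no other site disc. It does not meet $B(y',1/10)$ for $y'\ne y$.

\begin{lem}\label{cells}
The surface $\Sigma_{\mathbf u}$ can be cut along analytically parametrized curves into pieces $P_y$, one for each lattice point, with the following properties. No piece is adjacent to itself, and $P_y$ lies in the patch at $y$ without meeting its two outer circles. The piece $P_y$ and its complement $Q_y$ in the patch depend only on the parameters of the four nearest sites. They form smooth families over $\K^4$ which do not depend on $y$ or $n$.
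\end{lem}

\begin{proof}
For two adjacent sites, take the line through the centres of their necks, and let $I$ be the segment of it between the two neck circles. This segment is within an angle $\pi/12$ of a coordinate direction, whereas the holes lie within $\pi/12$ of a diagonal direction. So $I$ misses the holes. Together with its mirror image it forms a closed curve in $\Sigma_{\mathbf u}$.

There is a unique M\"obius coordinate $\zeta$ in which the left or lower neck circle is $|\zeta|=1$, the other is $|\zeta|=e^\ell$ with $\ell>0$, and $I=[1,e^\ell]$. The functions $\log\zeta$ on the first sheet and $-\log\bar\zeta$ on the second agree modulo $2\ell$ along both neck circles. They give a holomorphic coordinate with values in $\C/2\ell\Z$ near the curve. This parametrizes the curve analytically, and the parametrization depends smoothly on the two necks.

These curves are disjoint, and they cut $\Sigma_{\mathbf u}$ into doubled quadrilaterals, one around each lattice point. The stated properties follow from the construction.
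\end{proof}

\begin{theorem}\label{locality}
There are a linear map $O:H_{\rm fin}\to\A$ and constants $\kappa_n$, $n\geq3$, with the following property. Let $x_1,\dots,x_k$ be distinct lattice points of $T_n$, where $k\geq0$, and let $a_i\in H_{\rm fin}$. Put $a_y=a_i$ if $y=x_i$, and $a_y=\Omega$ at the other lattice points. Then
\begin{equation}\label{lattice}
\dot G_n(a,x)+\kappa_nG_n(a,x)=\sum_y\Big\langle\!\!\Big\langle[O(a_y)]_{B(y,4/5)}\prod_{x_i\neq y}a_i(x_i)\Big\rangle\!\!\Big\rangle_n ,
\end{equation}
where the sum is over all lattice points. The map $O$ does not depend on $n$.
\end{theorem}

\begin{proof}
Regard the amplitudes of $W$ as functionals of vectors $v_y\in H$ placed in the discs $B(y,1/10)$. Call a functional \emph{local} if it has the form
$$
\sum_y\Big\langle\!\!\Big\langle[\mathcal O(v_y)]_{B(y,4/5)}\prod_{y'\neq y}[v_{y'}]_{B(y',1/10)}\Big\rangle\!\!\Big\rangle_n
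$$
for a bounded linear map $\mathcal O:H\to\A$ independent of $n$. Let $z_n\neq0$ be the value of $Z(W)$ when all $v_y=\Omega$. We first show that $z_n^{-1}\dot Z(W)$ is local. By (2), the amplitude of the complement of one patch, divided by $z_n$, is the normalized expectation times a constant independent of $n$. So it suffices to write $\dot Z(W)$ as a sum over $y$ of terms in which only the amplitude of the patch at $y$ has been changed, in a way independent of $y$ and $n$.

Let $\Av$ be the following operation on a tensor depending on $\mathbf u$. At each site choose an index $i$, put $u_\xi=u_i$, contract the holes with $w_i$, and sum over all choices. The tensors below are continuous in $\mathbf u$, hence bounded, so all these sums converge absolutely. By Theorem \ref{resolution}, averaging over one site turns $Z(R_{u_\xi})$ into $Z(R_\emptyset)$.

We compute $\Av\dot Z(\Sigma_{\mathbf u})$ in two ways. First cut along the boundaries of the site discs, and apply the Leibniz rule, which is the coefficient of $\ep$ in (2). Comparing with the same expansion of $\dot Z(W)$, we get
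\begin{equation}\label{first}
\dot Z(W)=\Av\dot Z(\Sigma_{\mathbf u})+\sum_\xi Z(W_\xi)\cdot\Big(\dot Z(R_\emptyset)-\sum_i\dot Z(R_{u_i})w_i\Big),
\end{equation}
where $W_\xi$ is $W$ with the two discs at $\xi$ removed. We assign the term of the site $\xi=y+\frac{1+i}2$ to the patch at $y$. The last sum in \eqref{first} then has the required form.

Next cut along the curves of Lemma \ref{cells}. The Leibniz rule gives
\begin{equation}\label{second}
\dot Z(\Sigma_{\mathbf u})=\sum_yZ(\Sigma_{\mathbf u}\setminus P_y)\cdot\dot Z(P_y)=\sum_yZ(\Sigma_{\mathbf u}^y)\cdot\big(Z(Q_y)\cdot\dot Z(P_y)\big),
\end{equation}
where $\Sigma^y_{\mathbf u}$ is the complement of the patch at $y$. The two factors in the last expression depend on disjoint sets of sites. Averaging the first removes all its necks and holes, and leaves the amplitude of the complement of the patch in $W$. Averaging the second gives a bounded map $H\to\A$ which does not depend on $y$ or $n$. So $\Av\dot Z(\Sigma_{\mathbf u})$ has the required form, and $z_n^{-1}\dot Z(W)$ is local.

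Now $\tilde Z(W)$ is the deformed normalized expectation on the first sheet multiplied by a scalar $z_n(1+\ep\kappa_n)$. Evaluate it on the vectors $10^{\tilde D}\tilde a_y=v_y+\ep v_y'$, where $v_y=10^Da_y$ and $v_y'$ is linear in $a_y$. The coefficient of $\ep$ is
$$
z_n(\dot G_n+\kappa_nG_n)(a,x)=\dot Z(W)\Big(\bigotimes_yv_y\Big)+\sum_yZ(W)\Big(v_y'\otimes\bigotimes_{y'\ne y}v_{y'}\Big).
$$
This is \eqref{lattice} with $O(a_y)=\mathcal O(v_y)+[v'_y]_{B(y,1/10)}$.
\end{proof}

\section{Deformations and marginal fields}

We now let the mesh in \eqref{lattice} tend to zero. Put $\rho=4/5$ and $h=2^{-l}$. Write $O$ for the vector $O(\Omega)$, and let $O_\Delta$ be its component in $\A_\Delta$ multiplied by $\rho^\Delta$. Choose $\eta\in(0,1)$ such that $D$ has no eigenvalue on $\A$ in $(0,\eta)$ or in $(2,2+\eta)$.

\begin{lem}\label{far}
Let $\varphi$ be a smooth function with compact support in a disc or in a torus, and suppose that its support avoids a given finite set of insertions. In products with these insertions,
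$$
\sum_{y\in h\Z[i]}\varphi(y)[O]_{B(y,\rho h)}=\sum_{\Delta\le2}h^{\Delta-2}\int\varphi(y)O_\Delta(y)\,d^2y+\mathrm O(h^\eta).
$$
\end{lem}

\begin{proof}
For a fixed small $r$, the vector $[O]_{B(y,\rho h)}$ is $\sum_{\Delta\le2}h^\Delta O_\Delta(y)$ plus a vector of norm $\mathrm O(h^{2+\eta})$ in $B(y,r)$. There are $\mathrm O(h^{-2})$ terms, so these remainders contribute $\mathrm O(h^\eta)$. The other terms give Riemann sums of smooth compactly supported functions. By Poisson summation they differ from the integrals by less than any power of $h$.
\end{proof}

Fix a smooth function $\chi$ equal to $1$ for $|y|\le1/4$ and to $0$ for $|y|\geq1/2$. For $a\in H_\Delta$ and $l\geq3$ define two vectors in the unit disc by
\begin{align*}
V_l(a)&=h^{-\Delta}[O(a)]_{B(0,\rho h)}+\sum_{0\neq y\in h\Z[i]}\chi(y)[O]_{B(y,\rho h)}\,a(0),\\
J_l(a)&=\int_{|y|>h}\chi(y)\,O_2(y)\,a(0)\,d^2y .
\end{align*}

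\begin{lem}\label{near}
The sequence $J_l(a)$ has a constant term, and this remains true if $O_2$ is replaced by any element of $\A_2$. The sequence $V_l(a)-J_l(a)$ has a constant term $\hat Xa$, which lies in $\A_\Delta$.
\end{lem}

\begin{proof}
Put $\psi(y)=\chi(y)-\chi(2y)$ and $T=2^{\Delta-D}$. Split $\chi(y)=\psi(y)+\chi(2y)$, and rescale the disc of radius $1/2$ to the unit disc. For $l\geq4$ this gives
$$
V_l=TV_{l-1}+\sum_y\psi(y)[O]_{B(y,\rho h)}a(0),\qquad J_l=TJ_{l-1}+\int\psi(y)O_2(y)a(0)\,d^2y .
$$
By Lemma \ref{far}, the difference $Y_l=V_l-J_l$ satisfies
$$
Y_l=TY_{l-1}+\sum_{\mu}\mu^lI_\mu+r_l,\qquad\|r_l\|=\mathrm O(2^{-\eta l}),
$$
where the sum is finite, the $I_\mu$ are fixed vectors, and every $\mu>1$.

Decompose $\A$ under $D$. On the part where $D>\Delta$ we have $\|T\|<1$, so $Y_l=\sum\mu^l(1-T/\mu)^{-1}I_\mu+o(1)$. What remains is a finite sum of eigenspaces, on each of which $T$ is a scalar $\beta\geq1$. There the terms $\mu^lI_\mu$ contribute multiples of $\mu^l$, $l\mu^l$ and $\beta^l$. The remainders contribute
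$$
\sum_{j\le l}\beta^{l-j}r_j=\beta^l\sum_{j}\beta^{-j}r_j+\mathrm O(2^{-\eta l}).
$$
So $Y_l$ has a constant term, and it can be nonzero only where $\beta=1$, that is, in $\A_\Delta$. The recursion for $J_l$ has a constant inhomogeneous term and is solved in the same way.
\end{proof}

\begin{prop}\label{torus}
Let $L$ be a power of $2$, let $x_1,\dots,x_k\in T_L$ be distinct points with dyadic rational coordinates, and let $a_i\in H_{\Delta_i}$. Then
\begin{align*}
\dot G_L(a,x)={}&\int^{\rm reg}_{T_L}\Big(\lla O_2(y)\textstyle\prod_ia_i(x_i)\rra_L-\lla O_2(y)\rra_L\,G_L(a,x)\Big)d^2y\\
&+\sum_i\lla(\hat Xa_i)(x_i)\textstyle\prod_{j\ne i}a_j(x_j)\rra_L .
\end{align*}
\end{prop}

\begin{proof}
For large $l$ the points $x_i$ lie in $h\Z[i]$. Apply Theorem \ref{locality} with $n=L/h$ at the points $x_i/h$, and rescale by \eqref{scaling}. We obtain
\begin{align}
(\dot G_L+\log h\;\gamma G_L+\kappa_nG_L)(a,x)={}&\sum_{y\ne x_1,\dots,x_k}\lla[O]_{B(y,\rho h)}\textstyle\prod_ia_i(x_i)\rra_L\notag\\
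&+\sum_ih^{-\Delta_i}\lla[O(a_i)]_{B(x_i,\rho h)}\textstyle\prod_{j\neq i}a_j(x_j)\rra_L ,\label{fine}
\end{align}
where $y$ runs over $h\Z[i]/L\Z[i]$. For $k=0$ the left side is $\kappa_n$, so Lemma \ref{far} gives
$$
\CT_l\kappa_n=\int_{T_L}\lla O_2(y)\rra_L\,d^2y.
$$
The term with $\log h=-l\log2$ has constant term zero.

Choose $r=2^{-p}$ so that the discs $B(x_i,r)$ are embedded and disjoint. From the right side of \eqref{fine} subtract the integral of $\lla O_2(y)\prod a_i(x_i)\rra_L$ over the region where all $|y-x_i|>h$. Split both the sum over $y$ and the integral by the partition of unity consisting of the functions $\chi((y-x_i)/r)$ and a remaining function $\varphi$.

By Lemma \ref{far}, the part belonging to $\varphi$ has constant term zero. Consider the part belonging to $x_i$, together with the $i$-th term of the last sum in \eqref{fine}. It is obtained by replacing $a_i(x_i)$ with
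$$
r^{-\Delta_i}\big[V_{l-p}(a_i)-J_{l-p}(a_i)\big]_{B(x_i,r)}.
$$
The proof of Lemma \ref{near} shows that $V_l-J_l$ has no term linear in $l$ with $\mu=1$, so shifting the index does not change its constant term. Hence the constant term of the displayed vector is the field $(\hat Xa_i)(x_i)$. Taking constant terms in \eqref{fine} proves the proposition.
\end{proof}

It remains to remove the torus and the second sheet. This gives our main result.

\begin{theorem}\label{main}
Let $Z$ be a compact conformal field theory and $\tilde Z$ a first-order deformation. Then there are a marginal field $\Phi\in H_{1,1}$ and a linear map $X$ preserving each $H_\Delta$ such that
\begin{equation}\label{formula}
\dot G(a,x)=\int^{\rm reg}_{\C}G(\Phi,y;a_1,x_1;\dots;a_k,x_k)\,d^2y+(XG)(a,x)
\end{equation}
for all $k$, all $a_1,\dots,a_k\in H_{\rm fin}$ and all distinct $x_1,\dots,x_k\in\C$. The integral converges absolutely at infinity.
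\end{theorem}

\begin{proof}
Suppose first that the $x_i$ are dyadic, and let $L\to\infty$ in Proposition \ref{torus}. The expectation of a vector in a fixed disc tends to its image under $\omega\otimes\omega$. In each term, the second sheet carries just one field. So in the limit $O_2$ and $\hat X$ are replaced by
$$
\Phi_0=(1\otimes\omega)O_2\in H_2,\qquad X_0=(1\otimes\omega)\hat X .
$$
We have to justify passing to the limit under the integral. Choose $R$ such that the $x_i$ lie in the interior of $B(0,R)$, and let $v$ be the vector $\prod a_i(x_i)$ in this disc.

By Lemma \ref{near}, the regularized integral of $O_2(y)\prod a_i(x_i)$ over $|y|<10R$ is a vector in $B(0,11R)$ which does not depend on $L$. Also $\lla O_2(y)\rra_L=\mathrm O(L^{-2})$. So this part of the integral has the expected limit.

Now let $y$ lie in the fundamental square centred at $0$, with $|y|\geq10R$. The integrand does not change if $v$ is replaced by $v-\omega(v)\Omega$. As a vector in $B(0,|y|/10)$, the latter has norm $\mathrm O(|y|^{-\eta})$. As a vector in $B(y,|y|/10)$, the field $O_2(y)$ has norm $\mathrm O(|y|^{-2})$.

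The expectation on $T_L$ of vectors in these two discs is a bilinear form whose norm is bounded independently of $y$ and $L$. For $|y|\geq L/10$ this follows from scaling and compactness. For $|y|\le L/10$, first combine the two vectors in $B(0,2|y|)$, and then pass to $B(0,L/4)$ using $\|E(q)\|\le1$. The same bound applies to each disc separately, by putting $\1$ in the other. Thus the integrand is $\mathrm O(|y|^{-2-\eta})$ uniformly in $L$, and dominated convergence gives \eqref{formula} with $(\Phi_0,X_0)$ in place of $(\Phi,X)$.

Both sides are continuous in the $x_i$. For the integral this follows from the bound just proved and from Lemma \ref{near}, which replaces the part near $x_i$ by a fixed vector in a small disc around $x_i$. So the formula holds for all distinct points.

Finally $G$ and $\dot G$ are covariant under rotations. Hence the formula also holds with the pair $(e^{i\alpha S}\Phi_0,\ e^{i\alpha S}X_0e^{-i\alpha S})$, for every real $\alpha$. Averaging over $\alpha$ gives a pair $(\Phi,X)$ with $S\Phi=0$.
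\end{proof}

The right side of \eqref{formula} is linear in $\Phi$, and the class of $\dot G$ modulo the terms $XG$ is linear in $\dot Z$. We therefore have the following.

\begin{cor}\label{dim}
For every compact conformal field theory,
$$
\dim\mathcal T(Z)\le\dim H_{1,1}<\infty .
$$
If $H_{1,1}=0$, every first-order deformation is trivial.
\end{cor}

To apply this to families, we check that a trivial deformation does not move the spectrum.

\begin{lem}\label{gamma}
If a first-order deformation is trivial, then $\gamma=0$.
\end{lem}

\begin{proof}
The function $XG$ is homogeneous under scaling, so letting $L\to\infty$ in \eqref{scaling} gives $\gamma G=0$. For real $q$ the annulus has an automorphism exchanging its boundary circles. Hence $\tilde E(q)$ is symmetric for $(\,,)$, and so is $\gamma$.

For $\alpha\geq0$, $a\in H_\Delta$ and small $r$, place $r^{-D}a$ in the disc $\zeta\mapsto r\zeta/(1+\alpha r\zeta)$. Call the resulting vector in the unit disc $\mathcal R_\alpha a$. It does not depend on $r$. By scaling, its component in $H_{\Delta'}$ is $\alpha^{\Delta-\Delta'}$ times that of $\mathcal R_1a$. Since $\mathcal R_\alpha a\to a$ as $\alpha\to0$, the operator $\mathcal R=\mathcal R_1$ sends $a$ to $a$ plus vectors of lower dimension.

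The form $(a,a')$ is the normalized amplitude of the sphere with $a$ at $\infty$ and $a'$ at $0$. The map $z\mapsto z/(1+z)$ gives
$$
(a,a')=G(e^{i\pi S}\mathcal Ra,1;\mathcal Ra',0).
$$
Assume by induction that $\gamma$ vanishes in dimensions below $\Delta$, and let $a,a'\in H_\Delta$. Then $\gamma\mathcal Ra=\gamma a$ and $\gamma\mathcal Ra'=\gamma a'$. Evaluating $\gamma G=0$ on the arguments above, we find
$$
0=(\mathcal R^{-1}\gamma a,a')+(a,\mathcal R^{-1}\gamma a')=2(\gamma a,a').
$$
So $\gamma=0$ on $H_\Delta$.
\end{proof}

\begin{cor}\label{family}
Let $Z_\lambda$ be a differentiable family of compact conformal field theories, and suppose that $Z_0$ has no nonzero marginal field. Then the spectrum of $D$, with multiplicities, is independent of $\lambda$ near $0$.
\end{cor}

\begin{proof}
A nonzero marginal field exists if and only if $1/4$ is an eigenvalue of the compact operator $E_\lambda(e^i/2)$. So $Z_\lambda$ has none for $\lambda$ near $0$. By Corollary \ref{dim} and Lemma \ref{gamma}, $\gamma=0$ at each such $\lambda$. The compression of the derivative of $E_\lambda(1/2)$ to an eigenspace is a multiple of $\gamma$. Hence each eigenvalue of this self-adjoint operator, in decreasing order, has derivative zero.
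\end{proof}

We end with rational theories. For a module $M$ over a vertex operator algebra, let $M_1$ be its subspace of weight one.

\begin{cor}\label{rational}
Let $V$ and $V'$ be rational vertex operator algebras with irreducible modules $M^i$ and $N^j$. Suppose that a compact conformal field theory $Z$ has
$$
H_{\rm fin}=\bigoplus_{i,j}m_{ij}\,M^i\otimes N^j,
$$
with $L_0$ and $\bar L_0$ acting on the first and second factors. Then
$$
\dim\mathcal T(Z)\le\sum_{i,j}m_{ij}\dim M^i_1\dim N^j_1 .
$$
\end{cor}

\begin{proof}
The right side is $\dim H_{1,1}$.
\end{proof}

The deformations counted here need not preserve $V$ or $V'$. For $V=V'=M^{(n)}$, the modules which enter the bound are those classified in \cite{JL}. For instance, $M^{(2)}$ has central charge $6/5$ and no vectors of weight one. Its eight irreducible modules have lowest weights $0$, $\frac35$, $\frac1{10}$ (three times) and $\frac12$ (three times), as one reads off from \cite[Section 3]{JL}. None of them contains a vector of weight one. So every compact conformal field theory built from these modules is infinitesimally rigid among all conformal field theories, rational or not.

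\end{document}
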